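# A short proof that the unified transform contains inverse scattering on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caudrelier proved that the Riemann–Hilbert problem of inverse scattering for the AKNS system on the line is equivalent to that of Fokas's unified transform on two half-lines joined by transparent conditions. We give a proof that never compares the jump matrices of the two problems. Each problem says that a certain matrix product is entire. The global relation says that the two products contain the same factor in the left half-plane. Liouville's theorem then finishes the proof. A few more lines cover solitons and a finite time horizon.

## 1. Known results and what is new

Consider the AKNS system
$$iq_t+q_{xx}=2q^2r,\qquad -ir_t+r_{xx}=2r^2q .$$
Cutting the line at $x=0$ gives two half-line problems, to which the unified transform [5] applies. Caudrelier [4, Theorem 2.3] proved that the resulting Riemann–Hilbert (RH) problem reproduces the RH problem on the line. He had treated the reduction $r=\pm\bar q$ earlier [3].

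The proof in [4] is the simplest that I know in the literature. It follows the strategy of Biondini, Fokas and Shepelsky [2] for Robin conditions. Its contour deformation goes back to Fokas and Kamvissis [6]; see also Its and Shepelsky [7]. Starting from two reflection identities, adapted from [3, Lemma 5.1], that proof proceeds as follows.

1. It solves the global relation for ratios of the boundary spectral functions and continues them from quadrant to quadrant.
2. It deforms the RH problem to the real axis and computes the new jump matrix.
3. It expresses that jump in closed form through the half-line spectral functions at $k$ and $-k$.
4. It does the same for the reflection coefficients on the line, matches the results, and invokes uniqueness.

**What is new** is a proof without these four computations. They are replaced by one observation: two $2\times2$ matrices of determinant one are equal if they share one column and their other columns are parallel. The global relation supplies the parallel columns. The remaining algebra consists of three $2\times2$ products, which unpack the definitions of the jumps.

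The proof uses only the basic properties of Jost solutions and the theorems of Morera and Liouville. No result of [3] or [4] is assumed, and the reflection identities are proved here. Section 4 extends the theorem to two cases not treated in [4].

Two ingredients are classical. The matrices $m$ and $n$ below are the usual sectionally analytic eigenfunctions (see [5] for $m$), evaluated at $x=t=0$. Reading an RH problem as the statement that a product is entire is the viewpoint of the dressing method [8, 9].

## 2. The theorem

We recall the setting of [4]. Let $D_1,\dots,D_4$ be the open quadrants and $\mathbb C_\pm$ the open upper and lower half-planes. Put
$$\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad \sigma_3=\operatorname{diag}(1,-1),\quad \Sigma_3=\operatorname{diag}(1,1,-1,-1),\quad I_3=\operatorname{diag}(1,-1,1,1),$$
$$\phi=kx+2k^2t,\qquad E=e^{-i\phi\Sigma_3}.$$

The potentials and spectral matrices below are $4\times4$, with diagonal $2\times2$ blocks. The two diagonal positions correspond to the two half-lines, which we call *edges*. Diagonal blocks commute, so we compute with them as scalars.

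For block columns $u,v$, write $u\wedge v=u_1v_2-u_2v_1$. Thus $u\wedge v=0$ means that $u$ and $v$ are parallel on each edge. We call the matrix $(u,v)$ *unimodular* if $u\wedge v=1$.

### Data and spectral functions

Let $q_0,r_0$ be Schwartz functions on $\mathbb R$. The initial and boundary data are
$$Q_0(x)=\operatorname{diag}(q_0(x),q_0(-x)),\qquad G_0(t)=\operatorname{diag}(g_0,g_0),\qquad G_1(t)=\operatorname{diag}(g_1,-g_1),\tag{1}$$
together with $R_0,H_0,H_1$, formed in the same way from $r_0,h_0,h_1$. The form of $G_0,G_1$ is exactly the transparent condition $G_0=\sigma G_0\sigma$, $G_1=-\sigma G_1\sigma$ of [4]. Set
$$W_0=\begin{pmatrix}0&Q_0\\R_0&0\end{pmatrix},\qquad V_j=\begin{pmatrix}0&G_j\\H_j&0\end{pmatrix},\qquad P=2kV_0-iV_1\Sigma_3-iV_0^2\Sigma_3 .$$
The boundary data are smooth and decay fast enough for $P$ to be integrable over $t\ge0$. Consider the equations
$$\mu_x+ik[\Sigma_3,\mu]=W_0\mu,\qquad\qquad \mu_t+2ik^2[\Sigma_3,\mu]=P\mu .\tag{2}$$

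Let $S$ and $L$ be the values at $x=0$ of the solutions of the first equation that tend to $I$ as $x\to+\infty$ and $x\to-\infty$, respectively. Let $T$ be the value at $t=0$ of the solution of the second equation that tends to $I$ as $t\to+\infty$. Write $I=(e_1,e_2)$ and
$$S=(s_1,s_2)=\begin{pmatrix}\tilde a&b\\ \tilde b&a\end{pmatrix},\qquad T=(\tau_1,\tau_2)=\begin{pmatrix}\tilde A&B\\ \tilde B&A\end{pmatrix},\qquad L=(\ell_1,\ell_2).$$

We use the following standard facts, which come from the Volterra equations for these Jost solutions [1, 5].

- Each block column is uniquely determined by its normalisation. It is analytic in its domain and continuous on the closure. The domains are $\mathbb C_+$ for $s_2,\ell_1$; $\mathbb C_-$ for $s_1,\ell_2$; $D_2\cup D_4$ for $\tau_1$; and $D_1\cup D_3$ for $\tau_2$.
- For real $k$, the matrices $S$ and $L$ are unimodular.
- $s_j\to e_j$ and $\ell_j\to e_j$ as $k\to\infty$ in their closed half-planes.

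The data are assumed to satisfy the **global relation**
$$\tau_2\wedge s_2=aB-bA=0\ \text{ on }D_1,\qquad s_1\wedge\tau_1=\tilde a\tilde B-\tilde b\tilde A=0\ \text{ on }D_4.\tag{3}$$

### The half-line problem

Put $d=a\tilde A-b\tilde B$ and $\tilde d=\tilde aA-\tilde bB$, and define
$$j_1=\begin{pmatrix}1&0\\ \dfrac{\tilde B}{ad}&1\end{pmatrix},\quad
j_3=\begin{pmatrix}1&-\dfrac{B}{\tilde a\tilde d}\\0&1\end{pmatrix},\quad
j_4=j(S):=\begin{pmatrix}1&-\dfrac b{\tilde a}\\[2mm] \dfrac{\tilde b}a&1-\dfrac{b\tilde b}{a\tilde a}\end{pmatrix},\quad
j_2=j_3j_4^{-1}j_1 .$$
Let $J_\nu=Ej_\nu E^{-1}$. The function $M^{red}$ is analytic in each quadrant, continuous up to its boundary, and equal to $I+O(1/k)$ at infinity. It satisfies
$$M^{red}_-=M^{red}_+J_\nu\qquad\text{on }\arg k=\nu\pi/2,$$
where $+$ refers to $D_1\cup D_3$ and $-$ to $D_2\cup D_4$.

### The line problem

The potential on the line is $I_3W_0I_3$. Its blocks are $\operatorname{diag}(q_0(x),-q_0(-x))$ and $\operatorname{diag}(r_0(x),-r_0(-x))$. Let $\Psi$ be its Jost solution normalised at $+\infty$, and put
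$$S^{line}=\lim_{x\to-\infty}e^{ikx\Sigma_3}\Psi e^{-ikx\Sigma_3}=\begin{pmatrix}\tilde\alpha&\beta\\ \tilde\beta&\alpha\end{pmatrix},\qquad k\in\mathbb R .$$
The function $M^{line}$ is analytic in $\mathbb C_\pm$, continuous up to $\mathbb R$ from each side, and tends to $I$ at infinity. It satisfies
$$M^{line}_-=M^{line}_+\,E\,j(S^{line})\,E^{-1}\qquad\text{on }\mathbb R,$$
where $\pm$ refers to $\mathbb C_\pm$.

As in [4], the scattering data have no zeros. That is, $a,\alpha$ are invertible on $\overline{\mathbb C_+}$, and $\tilde a,\tilde\alpha$ on $\overline{\mathbb C_-}$, while $d$ is invertible on $\overline{D_2}$ and $\tilde d$ on $\overline{D_3}$. In both problems the potentials are recovered by
$$\begin{pmatrix}0&Q\\R&0\end{pmatrix}=i\lim_{k\to\infty}k[\Sigma_3,M].\tag{4}$$

**Theorem** (Caudrelier [4, Theorem 2.3]). *Let $x,t\ge0$, and let $M^{red}$ and $M^{line}$ solve the two problems. Then $J_1$ continues analytically from $D_2$ to $\mathbb C_+$, and $J_3$ from $D_3$ to $\mathbb C_-$. The function*
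$$\widetilde M^{red}=\begin{cases}M^{red}J_1,&k\in D_1,\\ M^{red},&k\in D_2\cup D_3,\\ M^{red}J_3^{-1},&k\in D_4\end{cases}$$
*satisfies*
$$\widetilde M^{red}=I_3M^{line}I_3 .$$
*In particular, $Q^{line}=\sigma_3Q^{red}$ and $R^{line}=\sigma_3R^{red}$.*

## 3. Proof

Write $M=M^{red}$ and $N=I_3M^{line}I_3$. Then $N$ solves the line problem for the potential $W_0$. Its scattering matrix is $\hat S=I_3S^{line}I_3$, whose diagonal blocks are still $\tilde\alpha,\alpha$. The scattering matrix relates the two Jost solutions, so $S=L\hat S$ on $\mathbb R$. This gives $\alpha=\ell_1\wedge s_2$ and $\tilde\alpha=s_1\wedge\ell_2$, the usual formulas extending $\alpha,\tilde\alpha$ to their half-planes.

Define
$$m_1=\Big(\frac{e_1}{a},\,s_2\Big),\quad m_2=\Big(\frac{\tau_1}{d},\,s_2\Big),\quad m_3=\Big(s_1,\,\frac{\tau_2}{\tilde d}\Big),\quad m_4=\Big(s_1,\,\frac{e_2}{\tilde a}\Big),$$
$$n_+=\Big(\frac{\ell_1}{\alpha},\,s_2\Big),\qquad n_-=\Big(s_1,\,\frac{\ell_2}{\tilde\alpha}\Big).$$
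In each case the denominator is the one that makes the matrix unimodular. Let $m=m_\nu$ on $D_\nu$ and $n=n_\pm$ on $\mathbb C_\pm$.

### Step 1. The functions $F=MEm^{-1}$ and $G=NEn^{-1}$ are entire

We have
$$m_1^{-1}=\begin{pmatrix}a&-b\\0&1/a\end{pmatrix},\qquad m_4^{-1}=\begin{pmatrix}1/\tilde a&0\\-\tilde b&\tilde a\end{pmatrix}.$$
Multiplying out, and using $a\tilde a-b\tilde b=1$ in the last product, gives
$$m_1^{-1}m_2=j_1\ \text{ on }\overline{D_2},\qquad m_4^{-1}m_3=j_3^{-1}\ \text{ on }\overline{D_3},\qquad m_1^{-1}m_4=j(S)\ \text{ on }\mathbb R.\tag{5}$$
The product defining $j_2$ therefore telescopes to $m_3^{-1}m_2$. Moreover, $L^{-1}n_+$ and $L^{-1}n_-$ are just $m_1$ and $m_4$ with $S$ replaced by $\hat S$. So the last identity in (5) also gives $n_+^{-1}n_-=j(\hat S)$.

Every jump condition for $M$ now reads $M_-Em_-^{-1}=M_+Em_+^{-1}$, and the same holds for $N$ and $n$. Hence $F$ and $G$ extend continuously to $\mathbb C$. By Morera's theorem they are entire.

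### Step 2. The matrices $m$ and $n$ agree on $D_2\cup D_3$

Let $\Theta=\operatorname{diag}(\sigma,-\sigma)$. This is an involution that commutes with $\Sigma_3$. By (1),
$$\Theta W_0(-x)\Theta=-W_0(x),\qquad \Theta V_0\Theta=-V_0,\qquad \Theta V_1\Theta=V_1,$$
and hence $\Theta P(t,-k)\Theta=P(t,k)$. The substitutions $\mu\mapsto\Theta\mu(-x,-k)\Theta$ and $\mu\mapsto\Theta\mu(t,-k)\Theta$ therefore preserve the respective equations (2). Uniqueness of the Jost solutions gives, column by column,
$$L(k)=\Theta S(-k)\Theta,\qquad T(k)=\Theta T(-k)\Theta .$$
Consequently
$$(\ell_j\wedge\tau_j)(k)=-\sigma\,(s_j\wedge\tau_j)(-k)\,\sigma,\qquad j=1,2.\tag{6}$$

The global relation (3) thus says that $\ell_1$ is parallel to $\tau_1$ on $D_2$, and that $\ell_2$ is parallel to $\tau_2$ on $D_3$. In each of these quadrants, $m$ and $n$ share one column and their other columns are parallel. Both are unimodular, so $m=n$.

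### Step 3. Liouville's theorem

Put $K=Em^{-1}nE^{-1}$. By Step 2, $K=I$ on $D_2\cup D_3$.

The matrices $m_1$ and $n_+$ are analytic on all of $\mathbb C_+$ and tend to $I$ there. They are unimodular and share their second column, so $m_1^{-1}n_+$ is lower unitriangular. On $D_2$ it equals $m_1^{-1}m_2=j_1$, by Step 2 and (5). It is therefore the analytic continuation of $j_1$, and $K=J_1$ on $D_1$.

In the same way, $m_4^{-1}n_-$ is analytic on $\mathbb C_-$, is upper unitriangular, tends to $I$, and equals $j_3^{-1}$ on $D_3$. So $K=J_3^{-1}$ on $D_4$, and altogether $\widetilde M^{red}=MK$.

Conjugation by $E$ multiplies the lower off-diagonal entry by $e^{2i\phi}$ and the upper one by $e^{-2i\phi}$. Since $x,t\ge0$, we have $|e^{2i\phi}|\le1$ on $D_1$ and $|e^{-2i\phi}|\le1$ on $D_4$. Hence $K\to I$ as $k\to\infty$.

The entire function $\det G=\det N$ tends to $1$, so it is identically $1$. Therefore
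$$FG^{-1}=MKN^{-1}$$
is entire. It tends to $I$, so it equals $I$. This proves $\widetilde M^{red}=MK=N$ off the axes, and hence also for the boundary values.

Finally, take the limit (4) along a ray in $D_2$, where $M^{red}=I_3M^{line}I_3$. Since $I_3$ commutes with $\Sigma_3$, we get $Q^{red}=\sigma_3Q^{line}$ and $R^{red}=R^{line}\sigma_3$. These blocks are diagonal and $\sigma_3^2=1$, which gives the last assertion. ∎

## 4. Two extensions

This section is not needed for the theorem. We keep the notation of Section 3.

### Solitons

Allow the entries of $a,\tilde a,d,\tilde d,\alpha,\tilde\alpha$ to have finitely many simple zeros, none on the axes. The RH problems then include residue conditions. These involve one edge at a time, so we write them for a single edge.

Let $(X,f)$ be $(M,m)$ or $(N,n)$, with columns $X=(Y,Z)$ and $f=(u,v)$. Let $\kappa\in\mathbb C_+$ be a pole of $f$. The column $v=s_2$ is analytic at $\kappa$. It is nonzero there, being a value of a nonzero solution of a linear ODE. Since $u\wedge v=1$, we have $\operatorname{Res}_\kappa u=c\,v(\kappa)$ for some constant $c$.

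The standard residue condition requires that $Z$ be analytic at $\kappa$ and that $Y$ have at most a simple pole, with
$$\operatorname{Res}_\kappa Y=c\,e^{2i\phi(\kappa)}Z(\kappa).\tag{7}$$
For example, $c=1/(a'b)$ at a zero of $a$ in $D_1$, and $c=\tilde B/(ad')$ at a zero of $d$ where $a\neq0$, as in [3, §4]. For $f=n$, the constant $c$ is the usual norming constant. In $\mathbb C_-$, exchange the two columns and replace $\phi$ by $-\phi$.

**Proposition 1.** *With these residue conditions the theorem still holds, the continuations of $J_1$ and $J_3$ being meromorphic.*

*Proof.* At a pole $\kappa\in\mathbb C_+$, put
$$C=\begin{pmatrix}1&0\\-c/(k-\kappa)&1\end{pmatrix}.$$
Then $fC$ is analytic and unimodular near $\kappa$, and $XEC$ is analytic there by (7). So $XEf^{-1}=(XEC)(fC)^{-1}$ is analytic at $\kappa$. At a pole in $\mathbb C_-$, use the transpose of $C$. Thus $F$ and $G$ are still entire, and Steps 2 and 3 apply as before. ∎

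### A finite time horizon

The hypotheses of the theorem restrict the initial data. Letting $k\to0$ in (3) and (6) shows that $\tau_j(0)$ is parallel to both $s_j(0)$ and $\ell_j(0)$. Since $\tau_j(0)$ is nonzero on each edge, this forces $\beta(0)=\tilde\beta(0)=0$. A similar restriction for Robin conditions is discussed in [7, §4]. A finite time horizon avoids the decay assumption responsible for it.

Take smooth boundary data of the form (1) on $[0,t_*]$, and define $T$ by normalising the solution at $t=t_*$. The global relation then takes its usual finite-time form (see [5] or [3, §4]):
$$\tau_2\wedge s_2=e^{4ik^2t_*}O(1/k)\ \text{ on }D_1,\qquad s_1\wedge\tau_1=e^{-4ik^2t_*}O(1/k)\ \text{ on }D_4.\tag{8}$$

**Proposition 2.** *Assume (8) in place of (3). Assume also the absence of zeros, as in Section 2, and the usual asymptotics $d\to1$ in $\overline{D_2}$ and $\tilde d\to1$ in $\overline{D_3}$. Then, for $x\ge0$ and $0\le t\le t_*$,*
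$$I_3M^{line}I_3=M^{red}K,\qquad K=Em^{-1}nE^{-1}.$$
*For $x>0$ we again have $Q^{line}=\sigma_3Q^{red}$ and $R^{line}=\sigma_3R^{red}$.*

*Proof.* Step 1 and identity (6) did not use (3). Neither did the proof that $K\to I$ on $D_1\cup D_4$.

On $D_2$ the matrix $K$ is lower unitriangular, and on $D_3$ it is upper unitriangular. By (6) and (8), the respective off-diagonal entries are
$$e^{2i\phi}\,\frac{\tau_1\wedge\ell_1}{d\alpha}=e^{2ikx-4ik^2(t_*-t)}O(1/k),\qquad
e^{-2i\phi}\,\frac{\ell_2\wedge\tau_2}{\tilde d\tilde\alpha}=e^{-2ikx+4ik^2(t_*-t)}O(1/k).$$
Each exponential on the right has modulus at most one in its quadrant. So $K\to I$ in all four quadrants, and Liouville's theorem gives $MK=N$ as in Step 3.

For $x>0$, the matrix $K-I$ decays exponentially on the ray $\arg k=3\pi/4$. It therefore does not affect the limit (4). ∎
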